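\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}

\title{The mild Tchebotarev theorem for GL$(n)$ by a single twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

\medskip

The primes of a number field $K$ having residue degree $1$ over a given
subfield have density $1$. So, by Tchebotarev, they suffice to tell apart
two irreducible, finitely ramified $\ell$-adic Galois representations of
$K$. Ramakrishnan (\cite{Ra1}) proved a counterpart of this fact for cusp
forms on $\GL(n)/K$, when $K$ is cyclic of prime degree over the subfield.
In this Note we show that his theorem follows in a few lines from the
Jacquet--Shalika theorem on isobaric sums, after one twist by a Dirichlet
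character. Throughout, {\it almost all} means all but finitely many, and
cuspidal representations need not be unitary.

\medskip

\noindent{\bf Theorem A} \, {\it Let $k\subset K$ be number fields, with
$K/k$ cyclic of prime degree $p$, and write $\Sigma^1_{K/k}$ for the set
of finite places of $K$ of residue degree $1$ over $k$. If two cuspidal
automorphic representations $\pi,\pi'$ of $\GL_n(\A_K)$ satisfy
$\pi_v\simeq\pi'_v$ for almost all $v\in\Sigma^1_{K/k}$, then
$\pi\simeq\pi'$.}

\medskip

In particular $\pi$ and $\pi'$ are twist equivalent and have isomorphic
base changes to $K(\mu_p)$, which is the assertion of Theorem A of
\cite{Ra1}. The case $p=2$ is Corollary B there. Repeating our argument,
one can drop every condition on the fields, and cuspidality as well:

\medskip

\noindent{\bf Theorem B} \, {\it Let $K$ be any number field. If two
isobaric automorphic representations $\pi,\pi'$ of $\GL_n(\A_K)$ satisfy
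$\pi_v\simeq\pi'_v$ for almost all finite places $v$ of residue degree $1$
over $\Q$, then $\pi\simeq\pi'$.}

\medskip

The earlier proofs start from the bound of Luo, Rudnick and Sarnak
(\cite{LRS}). As Rajan observed (\cite{Raj}), it makes the primes of
degree $>(n^2+1)/2$ negligible, and so settles the case of large $p$. To
treat small $p$, Ramakrishnan raises the degrees of the inert primes in
towers of Kummer extensions, applies the base change of Arthur and Clozel
(\cite{AC}), and then descends. In the sequel \cite{Ra2} he brings in Tate
duality and the Grunwald--Wang theorem, and obtains an isomorphism over
$K$ itself, for isobaric representations, whenever $K/k$ is a tower of
normal extensions. Thus the statement of Theorem A is his, and our
contribution to it is the proof. Theorem B appears in \cite{Ra2} under the
additional assumption that the Satake parameters are $O(q_v^{1/4-\delta})$
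for some $\delta>0$.

More recently, Jiang (\cite{Ji}) has proved Hypothesis H of Rudnick and
Sarnak, which bounds the contribution of higher prime powers to
Rankin--Selberg series. He combines a power sieve with convexity bounds
for twisted $L$-functions. Ye (\cite{Ye}) gives a version, using Dirichlet
characters, in which the terms are grouped by their norms to $\Q$.
Estimates of this kind offer an analytic way to discard the primes of
higher degree, and hence another approach to statements like those above.

\medskip

Here is the idea of our proof. If $v\notin\Sigma^1_{K/k}$, its norm is a
$p$-th power. Hence a Dirichlet character of order $p$, composed with the
norm, gives a character $\chi$ of $K$ which is trivial at almost all such
$v$. At almost every place, therefore, one factor or the other of the
formal product $(\pi-\pi')\otimes(1-\chi)$ vanishes. Moving the negative
terms across, we get
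$$
\pi\boxplus(\pi'\otimes\chi)\,\simeq\,\pi'\boxplus(\pi\otimes\chi).
$$
So $\pi$ is either $\pi'$ or $\pi\otimes\chi$, and the second possibility
is excluded by letting $\chi$ ramify at a place where $\pi$ does not. We
need no base change, no descent, no bound towards the Ramanujan conjecture,
and no estimate for the primes of higher degree.

Two of the ingredients are borrowed. Detecting $p$-th powers by characters
of order $p$ is the principle of the power sieve, which goes back to
Heath-Brown's square sieve (\cite{HB}) and is used in \cite{Ji}. Ruling out
a twist by its ramification at a new prime is a standard device, found for
instance in section 6 of \cite{Ra1}. What seems to be new is the identity
displayed above, which disposes of the inert primes exactly.

\bigskip

\section{Basic Facts: A Reminder}

\medskip

For a finite place $v$ of $K$, let $\OO_v$ be the ring of integers of
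$K_v$, $\varpi_v$ a uniformizer, and $q_v$ the order of the residue field.
If an automorphic representation $\pi$ of $\GL_n(\A_K)$ is unramified at
$v$, we write $A_v(\pi)$ for the multiset of its $n$ Satake parameters.
The union of multisets, with multiplicities added, is denoted by $\sqcup$.

For an idele class character $\chi$ of $K$, put
$\pi\otimes\chi=\pi\otimes(\chi\circ\det)$. It is cuspidal if $\pi$ is,
and wherever $\pi$ and $\chi$ are both unramified,
$$
A_v(\pi\otimes\chi)\,=\,\chi_v(\varpi_v)\,A_v(\pi).\leqno(1.1)
$$

The one theorem on automorphic forms which we use is the classical strong
multiplicity one theorem, in the following form (\cite{JS}, part II,
Theorem 4.4; see also \cite{AC}, chapter 3, section 2). Its exceptional
set of places is finite.

\medskip

\noindent{\bf Theorem 1.2} (Jacquet--Shalika) \, {\it Let
$\eta_1,\dots,\eta_a$ and $\eta'_1,\dots,\eta'_b$ be cuspidal automorphic
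representations of general linear groups over $K$ such that, for almost
all $v$,
$$
A_v(\eta_1)\sqcup\dots\sqcup A_v(\eta_a)\,=\,
A_v(\eta'_1)\sqcup\dots\sqcup A_v(\eta'_b).
$$
Then $a=b$ and, after renumbering, $\eta_i\simeq\eta'_i$ for every $i$.}

\medskip

We also need a well known local fact, whose proof we include.

\medskip

\noindent{\bf Lemma 1.3} \, {\it Let $w$ be a finite place, $\sigma$ an
irreducible unramified representation of $\GL_n(K_w)$, and $\mu$ a
ramified character of $K_w^\ast$. Then $\sigma\otimes\mu$ is ramified.}

\medskip

{\it Proof}. \, Put $U=\GL_n(\OO_w)$, and let $x\neq0$ be a $U$-fixed
vector of $\sigma$. By irreducibility and the Cartan decomposition, the
space of $\sigma$ is spanned by the vectors $y=\sigma(gt)x$ with $g\in U$
and $t$ diagonal. Choose $u\in\OO_w^\ast$ with $\mu(u)\neq1$. The element
$h=g\,{\rm diag}(u,1,\dots,1)\,g^{-1}$ of $U$ fixes $y$ under $\sigma$, so
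it multiplies $y$ by $\mu(u)$ under $\sigma\otimes\mu$. If $P$ is the
projection onto the $U$-fixed vectors of $\sigma\otimes\mu$, given by
averaging over $U$, then $Py=\mu(u)Py$. Hence $P=0$.
\qed

\bigskip

\section{A Preliminary Step: the auxiliary character}

\medskip

\noindent{\bf Lemma 2.1} \, {\it Let $d\geq2$ be an integer and $S$ a
finite set of finite places of $K$. There is an idele class character
$\chi$ of $K$ such that
\begin{enumerate}
\item[(a)] $\chi$ is ramified at some finite place $w\notin S$;
\item[(b)] $\chi_v=1$ for almost all $v$ such that $q_v$ is the $d$-th
power of an integer.
\end{enumerate}}

\medskip

{\it Proof}. \, There are infinitely many primes $\ell\equiv1\pmod d$.
Take one which is unramified in $K$ and lies below no place of $S$. As
$(\Z/\ell)^\ast$ is cyclic of order divisible by $d$, there is a Dirichlet
character $\psi$ modulo $\ell$ of order $d$. Regard it as an idele class
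character of $\Q$, ramified at $\ell$ and at no other prime, and put
$\chi=\psi\circ N_{K/\Q}$.

If $w\mid\ell$, then $K_w/\Q_\ell$ is unramified, so the norm maps
$\OO_w^\ast$ onto $\Z_\ell^\ast$. This gives (a). At a finite place
$v\nmid\ell$, the character $\chi_v$ is unramified and
$\chi_v(\varpi_v)=\psi(q_v)$. If $q_v=m^d$, this value is $\psi(m)^d=1$,
which gives (b).
\qed

\bigskip

\section{Isomorphism over $K$: proof of Theorem A}

\medskip

Take $\chi$ and $w$ as in Lemma 2.1, with $d=p$ and with $S$ the set of
finite places where $\pi$ is ramified. We claim that, for almost all $v$,
$$
A_v(\pi)\sqcup A_v(\pi'\otimes\chi)\,=\,
A_v(\pi')\sqcup A_v(\pi\otimes\chi).\leqno(3.1)
$$

For almost all $v\in\Sigma^1_{K/k}$, the hypothesis gives
$A_v(\pi)=A_v(\pi')$. Then $A_v(\pi'\otimes\chi)=A_v(\pi\otimes\chi)$ by
(1.1), and (3.1) holds.

A finite place $v\notin\Sigma^1_{K/k}$ has residue degree $p$ over $k$, so
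$q_v$ is a $p$-th power. For almost all such $v$ we then have $\chi_v=1$,
and both sides of (3.1) equal $A_v(\pi)\sqcup A_v(\pi')$. This proves the
claim.

The four representations in (3.1) are cuspidal, so by Theorem 1.2, either
$\pi\simeq\pi'$ or $\pi\simeq\pi\otimes\chi$. But $\pi$ is unramified at
$w$, while $\pi\otimes\chi$ is ramified there by Lemma 1.3. Hence
$\pi\simeq\pi'$.
\qed

\bigskip

\section{Arbitrary number fields: proof of Theorem B}

\medskip

Recall (\cite{JS}, \cite{La}) that an isobaric representation
$\pi=\eta_1\boxplus\dots\boxplus\eta_a$ is determined by the multiset of
its cuspidal summands $\eta_i$, and that $A_v(\pi)=\bigsqcup_iA_v(\eta_i)$
for almost all $v$. Its twist $\pi\otimes\chi$ has the summands
$\eta_i\otimes\chi$. Write $\deg v$ for the residue degree of $v$ over
$\Q$. Theorem B is the case $d=[K:\Q]$ of the following:

\medskip

\noindent{\bf Proposition 4.1} \, {\it Let $d,n\geq1$, and let $\pi,\pi'$
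be isobaric automorphic representations of $\GL_n(\A_K)$. Suppose
$A_v(\pi)=A_v(\pi')$ for almost all $v$ with $\deg v=1$ or $\deg v>d$.
Then $\pi$ and $\pi'$ have the same cuspidal summands, counted with
multiplicity.}

\medskip

{\it Proof}. \, We use induction on $d$, for all $n$ at once. The case
$d=1$ is Theorem 1.2, so let $d\geq2$. Take $\chi$ and $w$ as in Lemma 2.1,
with $S$ the set of finite places where some cuspidal summand of $\pi$ or
$\pi'$ is ramified. Define isobaric representations of $\GL_{2n}(\A_K)$ by
$$
\Pi\,=\,\pi\boxplus(\pi'\otimes\chi),\qquad
\Pi'\,=\,\pi'\boxplus(\pi\otimes\chi).\leqno(4.2)
$$
For almost all $v$ with $\deg v=1$ or $\deg v>d$, we have
$A_v(\Pi)=A_v(\Pi')$ by the hypothesis and (1.1). The same equality holds
for almost all $v$ with $\deg v=d$, because $q_v$ is then a $d$-th power
and $\chi_v=1$. So $\Pi,\Pi'$ satisfy the hypothesis with $d-1$ in place
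of $d$, and by induction they have the same cuspidal summands, counted
with multiplicity.

By Lemma 1.3, the summands of $\Pi$ which are unramified at $w$ are exactly
those of $\pi$. Likewise, the summands of $\Pi'$ which are unramified at
$w$ are exactly those of $\pi'$. The Proposition follows, and with it
Theorem B.
\qed

\bigskip

\end{document}
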